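\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\nxt}{next}

\title{Reeling In the Dog---Computing the \frechet{} Distance\\ as Fast as We Can Decide It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fastest algorithms for the \frechet{} distance between two polygonal curves with $n$ edges search for the answer with a decision procedure, and they lose a nonconstant factor in doing so. We remove this loss. In any fixed dimension, we compute the distance deterministically in time $O(n^2(\log\log n)^2/\log^2 n)$, even on a pointer machine. This bound was known only for the decision problem, and only on the word RAM. The best previous algorithms for the distance itself are randomized. They take time $O(n^2(\log\log n)^{O(1)}/\log^2 n)$ on the word RAM (Chan and Hair) and $O(n^2\sqrt{\log n}(\log\log n)^{3/2})$ on the pointer machine (Buchin, Buchin, Meulemans and Mulzer).

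Our main tool is a sweep that decides polylogarithmically many thresholds for the price of a constant number. It also computes the discrete \frechet{} distance in time $O(n^2\log\log n/\log^2 n)$. Finally, we lower the depth of algebraic decision trees for the planar decision problem from $O(n^{11/6}\log n)$ to $n^{8/5}\log^{O(1)} n$.
\end{abstract}

\section{Introduction}

Comparing curves is a basic task in shape matching and trajectory analysis. The \frechet{} distance is well suited to it because it respects the order of the points along the curves. It is the length of the shortest leash with which a person and a dog can traverse one curve each without going back. For polygonal curves with $n$ edges, Alt and Godau~\cite{AG} showed how to compare the distance with a given threshold in $O(n^2)$ time, and how to compute it in $O(n^2\log n)$ time.

Progress since then has been measured in logarithmic factors. Agarwal et al.~\cite{AAKS} solved the decision version of the \emph{discrete} problem in time $O(n^2\log\log n/\log^2 n)$. Buchin, Buchin, Meulemans and Mulzer~\cite{BBMM} carried this approach over to planar curves. They computed the distance in expected time $O(n^2\sqrt{\log n}(\log\log n)^{3/2})$ on a pointer machine and $O(n^2(\log\log n)^2)$ on a word RAM. Cheng and Huang~\cite{ChengH} then gave a faster decision procedure.

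The current record is due to Chan and Hair~\cite{ChanH}. On the word RAM, they decide the continuous problem in time $O(n^2(\log\log n)^2/\log^2 n)$. Their passage from decision to computation costs a further factor of $\log\log n$ in the discrete case. In the continuous case it costs $(\log\log n)^{O(1)}$ and uses randomization.

\paragraph{Our contribution}
We compute both distances within the best known time bounds for their decision problems (Theorems~\ref{thm:main} and~\ref{thm:discrete}). Our algorithms are deterministic, work in every fixed dimension, and run on a pointer machine.\footnote{As in~\cite{BBMM}, a record holds $O(1)$ pointers and numbers. Numbers support arithmetic and comparisons, but there are no arrays and no floor function. All our time bounds therefore hold on the word RAM with real inputs as well.} On the word RAM, the gain over Chan and Hair consists of $\log\log n$ factors and the removal of randomness. On the pointer machine, the gain over~\cite{BBMM} is almost $\log^{5/2} n$. For decision trees we obtain a polynomial improvement (Theorem~\ref{thm:tree}). Table~\ref{tab} lists the bounds.

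\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
Problem & Model & Old & New\\ \hline\hline
continuous (D) & PM & $n^2\lambda^{3/2}/\sqrt{\log n}$ \cite{BBMM} & $n^2\lambda^2/\log^2 n$\\
continuous (C) & PM & $n^2\lambda^{3/2}\sqrt{\log n}$, randomized \cite{BBMM} & $n^2\lambda^2/\log^2 n$\\
continuous (C) & WRAM & $n^2\lambda^{O(1)}/\log^2 n$, randomized \cite{ChanH} & $n^2\lambda^2/\log^2 n$\\
discrete (C) & WRAM & $n^2\lambda^2/\log^2 n$ \cite{ChanH} & $n^2\lambda/\log^2 n$, also on PM\\
continuous (D), planar & DT & $n^{11/6}\log n$ \cite{BBMM} & $n^{8/5}\log^{O(1)}n$
\end{tabular}
\caption{Asymptotic bounds for decision (D) and computation (C) on the pointer machine (PM), on the word RAM (WRAM), and for algebraic decision trees (DT). Here $\lambda=\log\log n$.}
\label{tab}
\end{table}

\paragraph{Related work}
We rely on several earlier ideas. Chan and Hair~\cite{ChanH} narrow the search until most blocks of the diagram no longer change, and they preprocess these blocks using the fact that crossing paths can be recombined. We follow this plan. Describing reachability by extreme paths goes back to the algorithm of Alt and Godau for closed curves~\cite{AG}. Signatures are counted through sign patterns in~\cite{ChengH,ChanH}, and lookups are batched on the pointer machine in~\cite{BBMM}. Our sweep resembles the extreme-path search of Ben Avraham, Kaplan and Sharir~\cite{BKS} and lazy path evaluation in motion planning~\cite{DS}. The new parts are the sweep over thresholds, a block preprocessing that costs no more than one decision, and a deterministic search among the critical values.

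Much larger savings would have strong consequences. Bringmann's reduction~\cite{Bri} turns a strongly subquadratic algorithm into one for Orthogonal Vectors. To our knowledge no such algorithm has been found, even after the refutation of the 3SUM hypothesis~\cite{AV}. Already a saving of $\log^{7+\eps}n$ would give new algorithms for Formula-SAT~\cite{AB}.

\section{Preliminaries and Basic Definitions}

Let $P$ and $Q$ be polygonal curves in $\R^d$, for constant $d$, with vertices $p_0,\dots,p_n$ and $q_0,\dots,q_n$. Their \frechet{} distance $d_F(P,Q)$ is the infimum of $\max_u\|P(\phi(u))-Q(\psi(u))\|$ over all continuous nondecreasing parametrizations $\phi,\psi$ of the full curves. By repeating the last vertices, we may assume that $n$ is a large power of two. Notions that we define for rows apply to columns with $P$ and $Q$ exchanged.

\paragraph{Paths and obstacles}
For $1\le i,j\le n$, the \emph{cell} $(i,j)$, in column $i$ and row $j$, stands for the edges $p_{i-1}p_i$ and $q_{j-1}q_j$. A \emph{path} is a sequence of cells in which each step goes right or up. A \emph{run} is a straight subpath. Fix a \emph{threshold} $z$, to be read as a squared distance. The step from $(a,j)$ to $(a+1,j)$ has the \emph{door}
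\[
[s_j(a),t_j(a)]=\{u\in[0,1] : \|(1-u)q_{j-1}+uq_j-p_a\|^2\le z\},
\]
which may be empty. Two doors $a\le a'$ of row $j$ form an \emph{obstacle} if one of them is empty or if $s_j(a)>t_j(a')$. A path is \emph{feasible} if it does not take both steps of any obstacle. We write $\nxt_j(x)$ for the last column that a feasible run starting at $(x,j)$ can reach. This function is nondecreasing in $x$.

We call $z$ \emph{feasible} if there is a feasible path from $(1,1)$ to $(n,n)$. Obstacles can only disappear as $z$ grows, and there is a smallest feasible threshold $z^*$. The following lemma restates the criterion of Alt and Godau; see also~\cite{AD}.

\begin{lemma}\label{lem:char}
$d_F(P,Q)^2=\max\{\|p_0-q_0\|^2,\ \|p_n-q_n\|^2,\ z^*\}$.
\end{lemma}
\begin{proof}
The \emph{free space} is the set of parameter pairs in $[0,n]^2$ whose points have squared distance at most $z$. By~\cite{AG}, we have $d_F(P,Q)^2\le z$ if and only if the free space contains a monotone curve from $(0,0)$ to $(n,n)$. The cells along such a curve form a path, with either order allowed at a grid vertex. The curve passes the doors of a run at nondecreasing positions, so the path is feasible.

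Conversely, follow a feasible path and pass each door at the largest value $s$ seen so far in the current maximal run. This position lies in the door. The free space is convex within each cell, so the chosen points and the two free corners can be joined by segments.
\end{proof}

A path has at most one cell on each antidiagonal. For two paths that meet the same antidiagonals, the \emph{upper envelope} takes the higher cell on each, and the \emph{lower envelope} takes the lower one. Both are paths.

\begin{lemma}\label{lem:env}
Each run of an envelope of two paths is a run of one of them. In particular, envelopes of feasible paths are feasible.
\end{lemma}
\begin{proof}
Consider a horizontal run of the upper envelope and the path that supplies its first cell. This path follows the whole run, since a step up would take it above the envelope. For a vertical run, trace backwards the path that supplies the last cell. The lower envelope is symmetric.
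\end{proof}

\paragraph{Boxes and deadlines}
A \emph{box} is a rectangle of cells. An obstacle is \emph{inside} a box if both of its steps join cells of the box. A \emph{crossing} of a box $X$ is a path, infinite in both directions, that meets $X$ and turns only in $X$. It arrives along a row or column, its \emph{entry}, and leaves along another or the same one, its \emph{exit}. Feasibility of a crossing refers only to the obstacles inside $X$.

From high to low, the exits are the columns from left to right, followed by the rows from top to bottom. Two crossings can change their order only in $X$, so their envelopes are crossings. A nonempty family of crossings that is closed under envelopes has a lowest and a highest member.

A \emph{deadline} for a row is a column index, and vice versa. Given deadlines for all entries of $X$, a feasible crossing is \emph{admissible} if no cell of $X$ on its initial run lies beyond the deadline of its entry. By Lemma~\ref{lem:env}, envelopes of admissible crossings are admissible. The \emph{output} of $X$ for row $j$ is the rightmost column in which an admissible crossing with exit $j$ makes its last turn. If no such crossing turns, there is no output.

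To \emph{propagate} through a partition of the diagram into boxes, we give row $1$ the deadline $\nxt_1(1)$ and all other rows and columns the deadline $0$. We handle each box after those to its left and below it. If it outputs $x$ for row $j$, the deadline of row $j$ becomes $\nxt_j(x)$, and likewise for columns.

\begin{lemma}\label{lem:prop}
The threshold $z$ is feasible if and only if row $n$ or column $n$ ends with deadline $n$.
\end{lemma}
\begin{proof}
Regard paths as entering $(1,1)$ from the left. When a box $X$ is handled, the following invariant holds, together with its analogue for columns: a feasible path from $(1,1)$ can enter $X$ along row $j$ and run straight to a cell $(x,j)$ of $X$ if and only if $x$ is at most the deadline of row $j$.

Indeed, if the invariant holds for $X$, the admissible crossings of $X$ are exactly the ways in which feasible paths from $(1,1)$ traverse $X$. A run that continues to the right of $X$ either started before $X$ or starts at the last turn of such a crossing. Since $\nxt_j$ is nondecreasing, the rightmost start reaches farthest. This preserves the invariant, and for the last box it gives the claim.
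\end{proof}

\paragraph{Parameters}
Let $g$ be the least power of two with $g\ge\log^7 n$. Let $k=g^c$, for a sufficiently large integer $c=c(d)$, and let $B=k^4$. Let $b$ be the largest power of two with $b\le\eps\log n/\log B$, for a sufficiently small constant $\eps>0$. Thus $g$, $k$ and $B$ are polylogarithmic, and $b=\Theta(\log n/\log\log n)$.

We cut the diagram into $k\times k$ \emph{squares} of side $n/k$, the squares into \emph{blocks} of side $B$, and the blocks into \emph{tiles} of side $b$. A row or column of tiles in a block is a horizontal or vertical \emph{strip}. Our goal is time $O(n^2/b^2)$. We call terms in $O(n^2/\log^3 n)$ \emph{negligible}.

\paragraph{Basic approach and intuition}
For a fixed threshold, we can preprocess a block with $O(1)$ table lookups per tile so that its outputs can later be found in nearly linear time (Sections~\ref{sec:tables} and~\ref{sec:block}). Propagation through preprocessed blocks is then almost free.

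Now let the threshold decrease. The highest feasible path can only move down, and to follow it we need to preprocess only the squares that it passes. For $O(k)$ thresholds these are $O(k^2)$ squares altogether, which costs as much as $O(1)$ decisions (Section~\ref{sec:decide}). After a constant number of such sweeps, almost no block depends on the threshold anymore. From then on, decisions are cheap enough for a parametric search (Section~\ref{sec:compute}).

\section{Building Lookup Tables}\label{sec:tables}

We use two standard facts.
\begin{itemize}
\item[(F1)] Take $m$ predicates on a real space of constant dimension, each a Boolean combination of $O(1)$ polynomial inequalities of bounded degree. In time $m^{O(1)}$ we can build a search tree of depth $O(\log m)$ such that points reaching the same leaf agree on all predicates. This follows by linearization from point location among hyperplanes~\cite{DL}.
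\item[(F2)] Any $m$ polynomials of bounded degree in $v\le m$ variables realize at most $m^{O(v)}$ sign vectors~\cite{PR}.
\end{itemize}
Data attached to a leaf in (F1) is computed by brute force when the first query arrives there. We charge this to the preprocessing.

\subsection{Events and windows}

Let $V$ be a set of vertices of $P$, and let $f$ be the edge of row $j$. The \emph{door order} of $V$ in row $j$ tells which of their doors are empty and how the endpoints of the others are ordered, including ties. The \emph{events} of $p,p'\in V$ are the squared distances from $p$ and $p'$ to $f$, to the endpoints of $f$, and to the intersection of $f$ with their bisector, if this is a single point. The \emph{event list} of $V$ in row $j$ contains these $O(|V|^2)$ values in sorted order.

\begin{lemma}\label{lem:events}
The door order is constant on every open interval of thresholds without events. After $|V|^{O(1)}$ preprocessing time, we can find in time $O(\log |V|)$ a record for the door order of any row at any threshold. Within the same time we can find any entry of the event list of any row.
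\end{lemma}
\begin{proof}
Door endpoints move continuously with $z$. A door appears or reaches an end of $f$ only at an event. An endpoint in the interior of $f$ has squared distance exactly $z$ from its vertex. Hence two such endpoints of different doors can meet only on the bisector. This happens at an event, unless the two doors always coincide.

Events are piecewise rational functions of $f$, of constant complexity. We apply (F1) to the comparisons of door endpoints, as predicates in $(f,z)$, and to the comparisons of events, as predicates in $f$. In the second case, each leaf stores the sorted expressions in a balanced tree.
\end{proof}

We cut each row into \emph{groups} of $G$ consecutive doors, where $G\in\{g,B\}$, counting a dummy door for $p_n$. We preprocess all groups with Lemma~\ref{lem:events}, in time $n\log^{O(1)}n$.

\begin{lemma}\label{lem:window}
For a given $z$, we can build in time $O((n^2/G)\log n)$ a structure that evaluates $\nxt$, for any row or column, in time $O(\log n)$.
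\end{lemma}
\begin{proof}
Each row gets a balanced binary tree on its doors. A node is \emph{clear} if its doors contain no obstacle. A clear node stores a door with largest $s$ and a door with smallest $t$. A parent is clear if and only if both children are clear and the largest $s$ on the left is at most the smallest $t$ on the right. The subtree of a group depends only on its door order, so it can be shared among the rows and retrieved with Lemma~\ref{lem:events}. The remaining $O(n/G)$ nodes are computed bottom-up.

For a query $x$, we scan the $O(\log n)$ canonical nodes that cover the doors from $x$ on, maintaining the largest $s$ so far. We descend into the first node that cannot be passed.
\end{proof}

\subsection{Words and strip records}

A \emph{word} is a sequence of $b$ symbols from an alphabet of size $B^{O(1)}$. There are $n^{O(\eps)}$ words, and we create one record for each. A \emph{packed list} is a linked list of pointers to words. A \emph{table} maps $O(1)$ words to $O(1)$ words.

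\begin{lemma}\label{lem:batch}
A pointer machine can perform $M$ lookups in tables of total size $S$ in time $O(M+S)$.
\end{lemma}
\begin{proof}
We store a table as a tree of constant depth in which each inner node lists one child per word. To advance all lookups by one level, we collect them in queues at their current nodes. For each node with a nonempty queue, we write into every word record a pointer to the matching child. Each lookup in the queue then reads this pointer from its next key word.
\end{proof}

A \emph{scan} reads $O(1)$ lists of length $O(B)$ from left to right, possibly at different speeds. It writes one such list and remembers $O(1)$ symbols. On packed lists, a scan takes $O(B/b)$ lookups. The key consists of the current words, the positions in them, and the memory. The table gives the state at the next moment when a word is exhausted or filled.

The \emph{signature} of a strip is the set of obstacles inside it, in coordinates relative to the strip. A \emph{strip record} holds $B^{O(1)}$ tables and values, where each table entry and each value can be computed from the signature in time $B^{O(1)}$. We specify its contents in Section~\ref{sec:block} as they are needed.

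\begin{lemma}\label{lem:records}
Given $z$ and a square, we can give each of its strips a pointer to its record in time $O((n/k)^2/b^2)$. The records have total size $O(n^{3/2})$.
\end{lemma}
\begin{proof}
Fix a column of blocks, and consider its horizontal strips. The signature of such a strip is determined by the signs of $B^{O(1)}$ polynomials of bounded degree in the coordinates of $b+1$ vertices of $Q$. By (F2), only $B^{O(b)}=n^{O(\eps)}$ signatures occur. We build one record for each signature when we first meet it. Over all columns of blocks, this takes time and space $n^{1+O(\eps)}=O(n^{3/2})$.

To recognize a signature, we use two structures from (F1). The first takes an edge of $Q$ and returns the obstacles of its row within the block. The second takes two vertices of $Q$ and returns the columns of the block in which they form an obstacle. We number the answers so that equal sets get equal numbers. A signature is then identified by $O(b^2)$ numbers, which we look up in a search tree in time $O(b^2\log n)$. There are $(n/k)^2/(Bb)$ horizontal strips, and $B\ge b^3\log n$, so the bound follows. Vertical strips are symmetric.
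\end{proof}

\section{Preprocessing a Block}\label{sec:block}

Fix a threshold and a block $X$, and number its rows and columns from $1$ to $B$. In this section, feasibility refers to the obstacles inside $X$. For $\ell\in\{0,b,2b,\dots,B\}$, the horizontal \emph{line} $\ell$ separates rows $\ell$ and $\ell+1$. For each column $x$, we define two numbers.
\begin{itemize}
\item $\sigma_\ell(x)$ is the largest $y\le\ell$ such that some feasible path that starts by entering $X$ steps into $(x,y)$ from the left. It is $0$ if there is no such $y$.
\item $\tau_\ell(x)$ is the smallest $y>\ell$ such that some feasible path steps right from $(x,y)$ and continues until it leaves $X$. It is $B+1$ if there is no such $y$.
\end{itemize}
Let $C_\ell$ be the set of columns in which a feasible crossing of $X$ steps over $\ell$. Then $x\in C_\ell$ if and only if the run in column $x$ from row $\max\{\sigma_\ell(x),1\}$ to row $\min\{\tau_\ell(x),B\}$ is feasible. Indeed, every feasible crossing that steps over $\ell$ in column $x$ contains this run. Conversely, the run joins the paths from the two definitions, where a missing path is replaced by a vertical ray.

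\begin{lemma}\label{lem:passes}
With $O(B^2/b^2)$ lookups, we can compute $\sigma_\ell$, $\tau_\ell$ and the characteristic vector of $C_\ell$ as packed lists, for all horizontal and vertical lines.
\end{lemma}
\begin{proof}
We compute $\sigma$ tile by tile, starting with zeros on the left and bottom sides of $X$. A tile receives one word from the left and one from below. The record of its vertical strip converts the word from below into the number of rows of the tile that each incoming vertical run can reach. Together with the word from the left and the signature of the horizontal strip, this determines which cells of the tile can be entered from which side. So the record of the horizontal strip can return the word for the right side and, for each column, the highest row of the tile that is entered from the left, if any. A third lookup merges these rows with the old values.

The records have separate tables for each tile position, kept in linked lists that we traverse along with the tiles. A symmetric pass in the opposite direction gives $\tau$. By the criterion above, one more lookup per tile side gives $C_\ell$.
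\end{proof}

The \emph{label} of a crossing consists of its exit and, if the exit is a row, the column of its last turn (or $0$ if there is none). For a column $y$, let $y^\ell$ be the largest element of $C_\ell$ that is at most $y$. If $y^\ell$ exists, let $\Lambda_\ell(y)$ be the label of the lowest feasible crossing of $X$ that steps over $\ell$ in column $y^\ell$.

The next lemma shows that a lowest crossing can be traced through a strip using only the record of the strip and the set $C_\ell$.

\begin{lemma}\label{lem:step}
Let $S$ be a horizontal strip with upper line $\ell$. Let $\mathcal A$ be a nonempty family that consists of all feasible crossings of $X$ that either
\textup{(i)} step into $S$ from below in a given column, or
\textup{(ii)} enter along a given row of $S$ and respect a given deadline.
Let $\pi$ be the lowest member of $\mathcal A$. Let $\beta$ be the lowest feasible crossing of $S$ with the same entry and, in case \textup{(ii)}, the same deadline.

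If $\beta$ exits along a row, then $\pi$ has the label of $\beta$. If $\beta$ exits along column $y$, then $\pi$ has the label $\Lambda_\ell(y)$.
\end{lemma}
\begin{proof}
The part of $\pi$ in $S$ is a candidate for $\beta$, so it lies on or above $\beta$. Let $X'$ be the part of $X$ below $\ell$. Let $\gamma$ be the crossing of $X'$ that follows $\pi$ until it steps into $S$, and then follows $\beta$. It is feasible, because in case (i) $\beta$ turns right no later than $\pi$. If $\beta$ exits along a row, then $\gamma\in\mathcal A$, and so $\gamma=\pi$.

Otherwise, $\pi$ steps over $\ell$ in some column $y_0\le y$. Since $y_0\in C_\ell$, we have $y_0\le y^\ell$. Let $\omega$ be the crossing that defines $\Lambda_\ell(y)$, and form the upper envelope of $\gamma$ and $\omega$ in $X'$. It leaves $X'$ in column $y^\ell$, and its last run is contained in that of $\omega$. Hence we can continue it along $\omega$ to a feasible crossing $\omega'$ of $X$.

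As long as $\gamma$ is below $\ell$, both $\pi$ and $\omega'$ lie on or above $\gamma$. There, the lower envelope of $\pi$ and $\omega'$ lies between $\gamma$ and $\pi$, so it belongs to $\mathcal A$. It steps over $\ell$ in column $y^\ell$, and the minimality of $\pi$ gives $y_0=y^\ell$.

It follows that $\pi$ lies on or above $\omega$. Thus, above $\ell$, the crossing $\omega$ turns right no later than $\pi$. Following $\pi$ up to $\ell$ and $\omega$ afterwards therefore gives a member of $\mathcal A$ that lies on or below $\pi$. So $\pi$ and $\omega$ agree above $\ell$, and they have the same label.
\end{proof}

\begin{lemma}\label{lem:block}
Given $z$ and a square, we can preprocess all its blocks in time $O((n/k)^2/b^2)$ so that the outputs of a block, for any deadlines, can be found in time $O(B\log n)$. The answers depend only on the deadlines and on the obstacles inside the block.
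\end{lemma}
\begin{proof}
\emph{Preprocessing.} The record of a horizontal strip stores the label of $\beta$ for every entry row and deadline in a search tree. It stores the labels of $\beta$ for the entry columns as a packed list. Among the entry columns whose $\beta$ exits along a column, the exit is nondecreasing. This is because the lower envelope of two such crossings has the entry and the exit that are farther to the right.

After applying Lemma~\ref{lem:passes}, we compute the packed lists $\Lambda_\ell$ from top to bottom. One scan of $C_B$ gives $\Lambda_B$. For $x\in C_{\ell-b}$, case (i) of Lemma~\ref{lem:step} gives $\Lambda_{\ell-b}(x)$, either directly from the record or as an entry of $\Lambda_\ell$. For any other $x$, the previous value is repeated. The required positions in $\Lambda_\ell$ are nondecreasing, so this is a single scan. We do the same for vertical strips and highest crossings. Finally, we put a balanced tree on each packed list, so that a single symbol can be read in time $O(\log n)$.

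This takes $O(B^2/b^2)$ lookups per block, plus proportional pointer work. We run all $(n/(kB))^2$ blocks of the square in lockstep and answer each round of lookups with Lemma~\ref{lem:batch}. By Lemma~\ref{lem:records}, the number of blocks dominates the size of the tables, so a lookup takes amortized constant time.

\emph{Queries.} For each entry $u$, the values $C$ and $\tau$ on the boundary tell whether a feasible crossing with entry $u$ exists, and how short its initial run can be. Thus they tell whether an admissible one exists. If so, let $\pi_u^-$ and $\pi_u^+$ be the lowest and the highest admissible crossing with entry $u$.

If $u$ is a row, the label of $\pi_u^-$ comes from case (ii) of Lemma~\ref{lem:step}. If $u$ is a column, the label is $\Lambda_0(u)$, since the lowest feasible crossing has the shortest initial run and is therefore admissible. The crossing $\pi_u^+$ is found symmetrically.

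Now let $v$ be a row that is the exit of some feasible crossing, and let $\omega$ be the lowest such crossing. It has the rightmost last turn, which is given by $\sigma$ on the right side of $X$. An admissible crossing from $u$ can have exit $v$ only if $v$ lies between the exits of $\pi_u^-$ and $\pi_u^+$. There are two cases.
\begin{itemize}
\item If $v$ is the exit of $\pi_u^-$, then $\pi_u^-$ has the rightmost last turn among the admissible crossings from $u$ to $v$.
\item If $v$ is higher than the exit of $\pi_u^-$ and not higher than that of $\pi_u^+$, take the lower envelope of $\omega$ and $\pi_u^+$, and then the upper envelope of the result and $\pi_u^-$. This feasible crossing lies between $\pi_u^-$ and $\pi_u^+$, so it is admissible. It has exit $v$. Since $\pi_u^-$ never visits row $v$, its last run is contained in that of $\omega$. So it attains the last turn of $\omega$, which is best possible.
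\end{itemize}
Thus, all outputs for rows follow from $O(B)$ labels and a union of $O(B)$ intervals of exits. Columns are symmetric.
\end{proof}

\section{Solving the Decision Problem}\label{sec:decide}

Once all blocks are preprocessed, propagation takes time $O((n^2/B)\log n)$, by Lemma~\ref{lem:block} and Lemma~\ref{lem:window} with $G=B$. With Lemmas~\ref{lem:char} and~\ref{lem:prop}, this solves the decision problem in time $O(n^2/b^2)$. We now show that many thresholds can be handled within the same bound.

\begin{lemma}\label{lem:sweep}
Given thresholds $z_1>z_2>\dots>z_K$ with $K\le 2k$, we can determine which of them are feasible in total time $O(n^2/b^2)$.
\end{lemma}
\begin{proof}
A \emph{ribbon} is a monotone path of $2k-1$ squares from the lower left to the upper right corner. Every other square is above or below the ribbon, according to its position on its antidiagonal. A \emph{peak} is a square that the ribbon enters from below and leaves to the right. To \emph{lower} the peak $(I,J)$ is to replace it by $(I+1,J-1)$, which gives another ribbon.

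We go through the thresholds in decreasing order and stop at the first infeasible one. We maintain a ribbon $R$ such that no feasible path from $(1,1)$ to $(n,n)$ visits a square above $R$. Initially, $R$ runs up the left side and along the top. The invariant survives a decrease of the threshold, since this only removes feasible paths.

For the current threshold, we preprocess the squares of $R$ with Lemma~\ref{lem:block}. A path from $(1,1)$ to $(n,n)$ is \emph{plausible} if it avoids the squares above $R$ and all obstacles whose two steps join cells of $R$. Every feasible path is plausible, and a plausible path that stays in $R$ is feasible. While some peak is visited by no plausible path, we lower that peak and preprocess the new square. This keeps the invariant.

\emph{When the loop ends, the threshold is feasible if and only if a plausible path exists.} If $R$ has no peak, no square is below $R$, and the claim is clear. Otherwise, choose a plausible path through each peak, and let $\pi$ be their upper envelope. By Lemma~\ref{lem:env}, $\pi$ is plausible. It visits every peak, since all other squares weakly to the left of and above a peak are above $R$. Before the first peak, between two consecutive peaks, and after the last peak, $R$ goes first right and then up. Every other monotone connection would visit a square above $R$. Hence $\pi$ stays in $R$, and it is feasible.

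\emph{Testing for plausible paths.} We propagate through all blocks, with three changes.
\begin{itemize}
\item A block above $R$ is forbidden: it sets the deadlines of its rows and columns to $0$. To force a visit to a peak, we also forbid the other squares on the antidiagonal of that peak.
\item Blocks below $R$ have no obstacles, and they share one structure that is built in advance.
\item In a row or column, the cells of $R$ form an interval $[x_1,x_2]$. We replace $\nxt(x)$ by $\nxt(\max\{x,x_1\})$ if this value is less than $x_2$, and by $n$ otherwise.
\end{itemize}
The proof of Lemma~\ref{lem:prop} applies to this modified instance, and one test takes time $O((n^2/B)\log n)$.

\emph{Running time.} The ribbon only moves down, so there are fewer than $k^2$ lowerings over all thresholds. We therefore preprocess at most $k^2+K(2k-1)=O(k^2)$ squares, in total time $O(n^2/b^2)$. Each lowering and each threshold causes $O(k)$ tests. Since $B=k^4$, these $O(k^3)$ tests take time $O((n^2/k)\log n)$. This is negligible, as are the $K$ applications of Lemma~\ref{lem:window}.
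\end{proof}

\section{Computing the \frechet{} Distance}\label{sec:compute}

We maintain an open interval $Z=(z^-,z^+)$ with $z^-<z^*\le z^+$. Initially, $z^-=-1$, and $z^+$ is an upper bound on the squared diameter of the input. Deciding a threshold in $Z$ shrinks the interval. We choose thresholds with the following lemma.

\begin{lemma}\label{lem:quantile}
Consider $M$ sorted lists of total length $n^{O(1)}$ whose entries can be accessed in time $O(\log n)$. Suppose that $W$ entries lie in $Z$. For $2\le K\le n$, we can find in time $O(KM\log^2 n)$ at most $2K$ thresholds that cut $Z$ into open intervals with at most $W/K$ entries each.
\end{lemma}
\begin{proof}
In a list with $m>0$ entries in $Z$, mark every $w$th of them, where $w=\lceil m/(2K)\rceil$, and give each mark weight $w$. In any open interval, the number of entries of this list exceeds the marked weight by at most $w-1\le m/(2K)$. There are at most $2KM$ marks, of total weight at most $W$. Sort them, and greedily pick at most $2K$ so that each open gap has marked weight at most $W/(2K)$.
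\end{proof}

\begin{lemma}\label{lem:fast}
In time $O(n^2/b^2)$, we can shrink $Z$ and build a structure that decides any $z\in Z$ in time $T=O((n^2/B)\log n)$. Within the same time $T$, it reports the outputs of all squares under propagation.
\end{lemma}
\begin{proof}
Take the event lists of all rows and columns for all groups of size $B$. There are $O(n^2/B)$ lists with $O(n^2B)$ entries in total. We apply Lemma~\ref{lem:quantile} with $K=k$, which takes negligible time, and decide the resulting thresholds with Lemma~\ref{lem:sweep}. This divides the number of entries in $Z$ by $k$. After sixteen repetitions, $O(n^2/B^3)$ entries remain.

A block is \emph{good} if none of its $2B$ lists has an entry in $Z$. By Lemma~\ref{lem:events}, a good block has the same obstacles for all $z\in Z$. We preprocess all blocks for the midpoint of $Z$. Given $z\in Z$, we apply Lemma~\ref{lem:window} with $G=B$ and propagate. For good blocks we use Lemma~\ref{lem:block}. The $O(n^2/B^3)$ other blocks are split into single cells, and each takes time $O(B^2\log n)$.

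The output of a square for a row is the last output for that row among its boxes, provided that the run from there reaches the last column of the square. Otherwise the square has no output for this row.
\end{proof}

It remains to search among the $\Theta(n^3)$ events of the whole instance, without spending even constant time per cell. We say that something is \emph{settled} if it is the same for all $z\in Z$.

\begin{lemma}\label{lem:search}
Given the structure of Lemma~\ref{lem:fast}, we can find $z^*$ in negligible time.
\end{lemma}
\begin{proof}
To \emph{resolve} $M$ lists is to shrink $Z$ until it contains none of their entries. This takes $O(\log n)$ applications of Lemma~\ref{lem:quantile} with $K=2$, and hence time $O(M\log^3 n+T\log n)$. A comparison between two door endpoints has $O(1)$ events. As in parametric search~\cite{Meg}, we settle a batch of comparisons by resolving their events, and then we evaluate them at the midpoint of $Z$. We use groups of size $g$ and describe the steps for rows. Columns are handled at the same time.

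\textbf{Step 1: single groups.} We resolve the event lists of all rows for all groups. This settles all door orders within groups.

\textbf{Step 2: windows.} We build the trees of Lemma~\ref{lem:window} level by level, settling the comparisons of each level in one batch. Let $x_I$ be the first door of group $I$. In every row $j$, we evaluate $\nu_I=\nxt_j(x_I)$ for all $I$. We run all queries in parallel and settle their comparisons in $O(\log n)$ batches. This settles all $\nu_I$. We also set $\nu_{n/g+1}=n$.

\textbf{Step 3: runs within a square.} Call an obstacle $(a,a')$ \emph{minimal} if the doors $a,\dots,a'$ contain no other obstacle. Suppose that $(a,a')$ is minimal for some $z\in Z$ and that $a$ lies in group $I$. Then $\nu_I\le a'$, because the run from $x_I$ cannot pass door $a'$. Also $a'\le\nu_{I+1}$, because otherwise the obstacle that stops the run from $x_{I+1}$ would lie between $a$ and $a'$.

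Call a pair of groups $(I,I')$ \emph{critical} for the row if $I'$ meets $[\nu_I,\nu_{I+1}]$. A row has at most $2n/g$ critical pairs. They are settled, and they contain all minimal obstacles.

We preprocess the union of every two groups with $0\le I'-I\le n/(kg)$ using Lemma~\ref{lem:events}. There are $O(n^2/(kg^2))$ such pairs. For $c$ large enough, each takes time $O(g^c)=O(k)$, so the total is negligible. In each row, we then resolve the event lists of those critical pairs that we have preprocessed.

Now suppose that a run within a square is infeasible for some $z\in Z$. It contains a minimal obstacle, whose events have been resolved. So the run is infeasible for all $z\in Z$. Thus, the feasible crossings of each square are settled.

\textbf{Step 4: runs between squares.} Consider propagation with the squares as boxes, one antidiagonal at a time. The initial deadlines are settled by Step 2. If the deadlines for the current antidiagonal are settled, then by Step 3 so are its $O(n)$ outputs. We obtain them with one call to the structure of Lemma~\ref{lem:fast}. We then evaluate $\nxt$ on these outputs in parallel, as in Step 2, which settles the new deadlines.

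After $2k-1$ rounds, feasibility itself is settled. If $z^*<z^+$, then $Z$ would contain both feasible and infeasible thresholds. Hence $z^*=z^+$.

Steps 1 to 3 resolve $O(\log n)$ batches of $O(n^2/g)$ lists. Step 4 resolves $O(k\log n)$ batches of $O(n)$ lists. The total time is $O((n^2/g)\log^4 n+kn\log^4 n+kT\log^2 n)$, which is negligible.
\end{proof}

Lemmas~\ref{lem:char},~\ref{lem:fast} and~\ref{lem:search} give our main result.

\begin{theorem}\label{thm:main}
For every fixed $d$, the \frechet{} distance between two polygonal curves in $\R^d$ with $n$ edges each can be computed deterministically in time $O(n^2(\log\log n)^2/\log^2 n)$ on a pointer machine.
\end{theorem}

\section{Discrete \frechet{} Distance}

Let $p_1,\dots,p_n$ and $q_1,\dots,q_n$ be points in $\R^d$. A \emph{coupling} is a sequence of cells from $(1,1)$ to $(n,n)$ whose steps go right, up, or diagonally up and right. The discrete \frechet{} distance is the minimum, over all couplings, of the largest distance $\|p_i-q_j\|$ among its cells.

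\begin{theorem}\label{thm:discrete}
For every fixed $d$, the discrete \frechet{} distance can be computed deterministically in time $O(n^2\log\log n/\log^2 n)$ on a pointer machine.
\end{theorem}
\begin{proof}
Call $(i,j)$ \emph{free} if $\|p_i-q_j\|^2\le z$. Close a horizontal step if it leaves a cell that is not free, and close a vertical step if it enters such a cell. Apart from its two ends, a path without closed steps can use a nonfree cell only between a step right and a step up. Deleting these cells gives a coupling. Conversely, a diagonal step between free cells can be replaced by a step right and a step up. So Lemma~\ref{lem:char} holds, with the pairs $(p_1,q_1)$ and $(p_n,q_n)$ as the ends and with single closed steps as the only obstacles. The events are the squared distances, and Step 1 of Lemma~\ref{lem:search} already settles all obstacles.

It remains to speed up Lemma~\ref{lem:block}. A run can now be extended regardless of where it started. Hence a deadline either shuts its entry or imposes no restriction, and a block may report its last column in place of a last turn. Labels consist of exits only, and an exit is reached if and only if some feasible crossing uses it and it lies between the exits of some $\pi_u^-$ and $\pi_u^+$.

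We use words of $w=\Theta(\eps\log n)$ bits. In place of $\sigma$ and $\tau$, we keep one bit each. They tell whether a feasible path that enters the block can reach the given step over the line, and whether a feasible path can leave the block from there. The set $C_\ell$ is their conjunction. We include the steps between adjacent strips in the signatures. Then the record of a horizontal strip can advance these bits through $w$ columns and $b$ rows in one lookup.

The exits in $\Lambda_\ell$ and in the list of a strip record are monotone sequences with $O(B)$ possible values. We encode their differences in unary, with $O(B)$ bits, and mark missing values in a separate bit vector. The scan that computes $\Lambda_{\ell-b}$ then reads and writes $O(B)$ bits and keeps $O(1)$ counters, so it takes $O(B/w)$ lookups. For access to single values, each word stores the numbers of zeros and ones before it. Vertical strips are treated in a separate, symmetric pass.

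A block now costs $O(B^2/(bw))$ lookups. Sections~\ref{sec:decide} and~\ref{sec:compute} therefore give total time $O(n^2/(bw))$.
\end{proof}

\section{Decision Trees}

In a decision tree, only the tests on the input are counted. Buchin et al.~\cite{BBMM} determine door orders separately for each strip of the diagram. We determine them all at once, using two known results.
\begin{itemize}
\item For $m$ lines and $m'$ points in the plane, $((mm')^{2/3}+m+m')\log^{O(1)}(m+m')$ tests determine for every point and every line whether the point lies above, on, or below the line. This is what the algorithms for Hopcroft's problem compute~\cite{Cha,CZ}.
\item For $n$ points and $n$ unit disks, $n^{4/3}\log^{O(1)}n$ tests determine all containments~\cite{KS}.
\end{itemize}
All these tests are polynomials of bounded degree in $O(1)$ coordinates.

\begin{theorem}\label{thm:tree}
For curves in the plane, the decision problem for the \frechet{} distance has an algebraic decision tree of bounded degree and depth $n^{8/5}\log^{O(1)}n$.
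\end{theorem}
\begin{proof}
Scale to $z=1$, and let the group size $G$ be a power of two with $G=\Theta(n^{2/5})$. Suppose that, for every row and column, we know the obstacles within each group and a sorted order of its values $s$ and of its values $t$. Then the outputs of $G\times G$ boxes require no tests. The trees of Lemma~\ref{lem:window} and the propagation need $O((n^2/G)\log n)$ tests, which is within the bound.

A door is nonempty if and only if its vertex lies in the unit disk around an endpoint of the edge or in a rectangle along the edge. The two results above determine this for all doors. For nonempty doors, it suffices to compare the chords $[s,t]$ and $[s',t']$ that the unit disks around two vertices $p\ne p'$ cut from the directed line $L$ through the edge. Edges of length zero need no comparisons. Let $u$ be the direction of $L$, and name the vertices so that $u\cdot(p'-p)\ge0$. If the disks are disjoint, the chord of $p$ comes first.

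Otherwise, let $v_1$ and $v_2$ be the common points of the two circles, which may coincide. We claim that it suffices to know the sides of $L$ on which $v_1$ and $v_2$ lie, and the signs of the products of $u$ with $p'-p$, $p-v_i$ and $p'-v_i$.

If $u\cdot(p'-p)=0$, the chords are concentric, and the side of $v_1$ tells which is longer. Otherwise, $L$ meets the bisector of $p$ and $p'$ in a single point $m$. The points of $L$ before $m$ are closer to $p$, and those after $m$ are closer to $p'$. Our data tell whether $m$ lies on the segment $v_1v_2$ and, if not, beyond which end. If it lies on the segment, then $s\le s'\le t\le t'$.

Suppose that $m$ lies beyond $v_1$. Then each chord is entirely before or entirely after $m$. If both are after $m$, the chord of $p$ is contained in that of $p'$. If both are before $m$, the reverse holds. In the remaining case they are disjoint, and the chord of $p$ comes first.

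The side of the chord of $p$ is the sign of $u\cdot(p-m)$. Translate $L$ until it passes through $v_1$. It keeps meeting the disk of $p$, and $m$ stays outside this disk until the end, so the sign does not change on the way. It does not vanish at the end, since then the final line would be tangent at $v_1$, and $L$ would either miss the disk or be parallel to the bisector. So the sign equals that of $u\cdot(p-v_1)$. The same holds for $p'$, and the claim follows.

The groups give $O(nG)$ points $v_i$ and $O(nG)$ directions. We sort these directions together with the edge normals, and we locate the points with respect to the $n$ lines. Square roots in a test can be removed by squaring. This takes $(n^{4/3}G^{2/3}+nG)\log^{O(1)}n=n^{8/5}\log^{O(1)}n$ tests. Columns are symmetric.
\end{proof}

\section{Conclusion}

The continuous and the discrete \frechet{} distance can be computed within the best known bounds for deciding them, without randomness and without random access. We have not shaved more than two logarithmic factors, and we have not reached the bound $O(n^2/\log^2 n)$. One factor of $\log\log n$ comes from the $\Theta(\log\log n)$ bits per vertex that we spend on signatures. In the continuous case, a second factor comes from remembering where each run started. Can either factor be removed? Is $o(n^2/\log^2 n)$ possible? And can the decision tree be improved to depth close to $n^{4/3}$, the bound known for the discrete problem~\cite{BBMM}?

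\end{document}
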